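\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Semi-kernels and domination in multipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a multipartite digraph with no cyclic triangle, in which any independent set meeting each partite class at most once has at most $\beta$ vertices. Gy\'arf\'as, Simonyi and T\'oth proved that $D$ is dominated by a number of partite classes bounded in terms of $\beta$. We give a short, self-contained proof, based on a multipartite form of the semi-kernel theorem of Chv\'atal and Lov\'asz. It also lowers the bound to less than $e\,\beta!$. This reduces the number of monochromatic components known to suffice for covering a Gallai colored graph.
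\end{abstract}

\section{Introduction}

A Gallai coloring of a graph is an edge-coloring in which no triangle has three different colors. It follows from the work of Gallai \cite{GA} that in such a coloring of a complete graph some color forms a connected spanning subgraph. Gy\'arf\'as and S\'ark\"ozy \cite{GS} turned to arbitrary graphs, and found a monochromatic component containing a fraction of the vertices that depends only on the independence number.

Gy\'arf\'as, Simonyi and T\'oth \cite{GST} then showed that the number of monochromatic components needed to cover all vertices is bounded in terms of the independence number. Fujita, Furuya, Gy\'arf\'as and T\'oth \cite{FFGT} extended this from coverings to partitions. The covering result rests on the main theorem of \cite{GST}, which concerns domination in multipartite digraphs. The purpose of this note is to give a simpler proof of that theorem.

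Subsection~\ref{multi} states the theorem and compares our argument with the earlier ones, and Subsection~\ref{secgall} records the consequence for Gallai colorings. The whole proof is in Section~\ref{proofs}. Section~\ref{concl} discusses a by-product of the original proof that ours does not give.

\subsection{Dominating multipartite digraphs}\label{multi}

All digraphs are finite and loopless. A \emph{multipartite digraph} $D$ comes with a partition of its vertex set into independent sets, the \emph{partite classes}. A set of vertices is \emph{transversal} if no two of its elements lie in the same class, and $\beta(D)$ is the maximum size of a transversal independent set. We write $k(D)$ for the least number of classes whose union $U$ has the property that every vertex outside $U$ receives an edge from $U$.

\begin{theorem}\label{main}
Let $h(0)=0$ and $h(\beta)=\beta+\beta h(\beta-1)$ for $\beta\ge 1$. Every multipartite digraph $D$ with no cyclic triangle and with $\beta(D)\le\beta$ satisfies
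$$k(D)\le h(\beta)=\sum_{j=0}^{\beta-1}\frac{\beta!}{j!}<e\,\beta!.$$
\end{theorem}

The existence of some bound is Theorem~1 of \cite{GST} (we use the numbering of the arXiv version). The proof there, the only earlier one we know, chooses $2\beta$ vertices with the largest closed outneighborhood and cuts every other class into $2\beta+2$ parts. The last parts are handled by an exchange argument involving two maximum transversal independent sets. This gives the recurrence $h(\beta)=3\beta+(2\beta+1)h(\beta-1)$, whose solution is at least $2^{\beta-1}\beta!$. Separate arguments in \cite{GST} give the bounds $1$ and $4$ for $\beta=1,2$ (Theorem~2 there), and the bound of our Theorem~\ref{main} when all classes are singletons (Theorem~3 there).

Theorem~\ref{main} contains all three results. Its first values are $1,4,15,64$, compared with $1,4,37,345$ from \cite{GST}. The bound is still factorial. For singleton classes, Harutyunyan, Le, Newman and Thomass\'e \cite{HLNT} conjectured that a polynomial bound holds.

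Our proof builds on two earlier ideas. Chv\'atal and Lov\'asz \cite{CL} proved that every digraph has a \emph{semi-kernel}, an independent set from which each vertex is reachable in at most two steps. The singleton case is settled in \cite{GST} by applying induction to the nonneighbors of each vertex of a semi-kernel. This does not work directly for larger classes, because the size of a semi-kernel need not be bounded in terms of $\beta(D)$. The new point is that the independent set can be made transversal if the first of the two steps is also allowed to be a move inside a partite class. The induction of Chv\'atal and Lov\'asz proves this with one small change (Lemma~\ref{semi}). The argument of \cite{GST} for singletons then carries over to arbitrary classes, with no extremal choice or exchange argument.

\subsection{Application to Gallai colorings}\label{secgall}

The reduction in \cite[Theorem~7]{GST} turns Theorem~\ref{main} into the following covering bound. We recall the reduction for completeness. A single vertex is regarded as a connected monochromatic subgraph.

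\begin{cor}\label{gall}
The vertex set of a Gallai colored graph $G$ with independence number at most $\alpha$ can be covered by at most $h(1)+\dots+h(\alpha)$ monochromatic components.
\end{cor}

\begin{proof}
We use induction on $\alpha$; the empty graph is trivial. Fix a vertex $v$. Its nonneighbors induce a graph with independence number at most $\alpha-1$, so it is enough to cover $v$ and its neighbors by $h(\alpha)$ components. We may assume that $v$ is not isolated.

Let $A_i$ consist of the vertices joined to $v$ in color $i$. For $i\ne j$, an edge between $A_i$ and $A_j$ has color $i$ or $j$. Direct it away from $A_i$ in the first case and away from $A_j$ in the second. These edges form a multipartite digraph $D$ whose classes are the nonempty sets $A_i$, and $\beta(D)\le\alpha$. A cyclic triangle of $D$ would carry three colors, so Theorem~\ref{main} gives at most $h(\alpha)$ classes that dominate $D$. For each such class $A_i$, take the component of color $i$ containing $v$. It contains $A_i$ and all outneighbors of $A_i$, so these components form the required cover.
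\end{proof}

\section{Proofs}\label{proofs}

For $U\subseteq V(D)$, let $N_+(U)$ be the set of vertices that receive an edge from $U$, and let $\hat N_+(U)=U\cup N_+(U)$. We say that $U$ \emph{dominates} the vertices of $\hat N_+(U)$. Let $C(U)$ be the union of the partite classes that meet $U$. An induced subdigraph $D[W]$ inherits its partition from $D$. The sets $N_+(U)$ and $C(U)$ can only grow when we pass from $D[W]$ back to $D$, and below they are always taken in $D$.

\subsection{Transversal semi-kernels}

The following lemma allows cyclic triangles. For singleton classes it is the theorem of Chv\'atal and Lov\'asz.

\begin{lemma}\label{semi}
Every multipartite digraph $D$ has a transversal independent set $K$ such that $C(K)\cup N_+(K)$ dominates all vertices.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, taking $K=\emptyset$ if there are none. Pick any vertex $v$ and apply the induction hypothesis to $D-\hat N_+(v)$. We get a transversal independent set $K$, disjoint from $\hat N_+(v)$, such that $C(K)\cup N_+(K)$ dominates every vertex outside $\hat N_+(v)$.

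If $v\in C(K)\cup N_+(K)$, then $\hat N_+(v)$ is dominated too, and $K$ is as required. Otherwise $v$ shares no class with a vertex of $K$ and receives no edge from $K$. It sends no edge to $K$ either, since $K$ avoids $\hat N_+(v)$. So $K\cup\{v\}$ is a transversal independent set, and it is as required because $v\in C(K\cup\{v\})$.
\end{proof}

\subsection{Digraphs without cyclic triangles}

\begin{proof}[Proof of Theorem~\ref{main}.]
By induction on $\beta$ we find a set $X$ of at most $h(\beta)$ vertices such that $C(X)$ dominates all vertices. If $\beta=0$, then $D$ is empty. Let $\beta\ge1$ and take $K$ from Lemma~\ref{semi}, so that $|K|\le\beta$. Let $W$ be the set of vertices not dominated by $C(K)$. For $u\in K$, let $W_u$ be the set of vertices of $W$ that are nonadjacent to $u$.

The sets $W_u$ cover $W$. Indeed, a vertex $w\in W$ is dominated by $N_+(K)$ but does not belong to $\hat N_+(K)$. Hence there is a directed path $u\to x\to w$ with $u\in K$, and $(u,w)$ is not an edge. Neither is $(w,u)$, as it would close a cyclic triangle. Thus $w\in W_u$.

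Since $W_u$ avoids the class of $u$, adding $u$ to a transversal independent set in $W_u$ gives a larger transversal independent set of $D$. Therefore $\beta(D[W_u])\le\beta-1$. By induction there is a set $X_u$ of at most $h(\beta-1)$ vertices such that $C(X_u)$ dominates $W_u$. The set $X=K\cup\bigcup_{u\in K}X_u$ has at most $\beta+\beta h(\beta-1)=h(\beta)$ elements, and $C(X)$ dominates all vertices.

The closed form follows from $h(\beta)/\beta!=h(\beta-1)/(\beta-1)!+1/(\beta-1)!$.
\end{proof}

\section{On the exceptional classes}\label{concl}

It is remarked in \cite{GST} that the proof given there yields something beyond the theorem: boundedly many \emph{vertices} dominate everything outside boundedly many exceptional classes. Equivalently, $C(X)\cup N_+(X)=V(D)$ for some $X$ of size bounded in terms of $\beta(D)$. Our proof does not give this refinement. The reason is that it works in a wider setting, where the refinement is false.

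We never used that lying in the same class is a transitive relation. So let $F$ be any undirected graph on $V(D)$. Let $C(U)$ consist of $U$ and its neighbors in $F$, and call a set transversal if it is independent in $F$. The multipartite case is the one where the components of $F$ are complete graphs on the classes. With these definitions, the proofs in Section~\ref{proofs} still show that if $D$ has no cyclic triangle and $\beta(D)\le\beta$, then $C(X)$ dominates $D$ for some $X$ with $|X|\le h(\beta)$.

On the other hand, Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite[Theorem~4.4]{AHL} constructed, for every $\ell$, a finite digraph $D$ with no directed cycle of length at most $3$ in which any set of at most $\ell$ vertices has a common inneighbor. Let $F$ be the complement of its underlying graph, so that $\beta(D)=1$. If $|X|\le\ell$, then a common inneighbor of $X$ lies neither in $C(X)$ nor in $N_+(X)$. Thus the refinement depends on the classes forming a partition, while Theorem~\ref{main} does not.

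\begin{thebibliography}{9}

\bibitem{AHL} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta, H. Wu, Large supports are required for well-supported Nash equilibria, \emph{Proc. APPROX/RANDOM 2015}; arXiv:1504.03602.

\bibitem{CL} V. Chv\'atal, L. Lov\'asz, Every directed graph has a semi-kernel, in: \emph{Hypergraph Seminar}, Lecture Notes in Math. 411, Springer, 1974, p.~175.

\bibitem{FFGT} S. Fujita, M. Furuya, A. Gy\'arf\'as, \'A. T\'oth, Partition of graphs and hypergraphs into monochromatic connected parts, \emph{Electron. J. Combin.} 19(3) (2012), P27.

\bibitem{GA} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GS} A. Gy\'arf\'as, G. N. S\'ark\"ozy, Gallai colorings of non-complete graphs, \emph{Discrete Math.} 310 (2010), 977--980.

\bibitem{GST} A. Gy\'arf\'as, G. Simonyi, \'A. T\'oth, Gallai colorings and domination in multipartite digraphs, \emph{J. Graph Theory} 71 (2012), 278--292; arXiv:1006.2044.

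\bibitem{HLNT} A. Harutyunyan, T.-N. Le, A. Newman, S. Thomass\'e, Domination and fractional domination in digraphs, \emph{Electron. J. Combin.} 25(3) (2018), P3.32; arXiv:1708.00423.

\end{thebibliography}

\end{document}
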